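\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}

\begin{document}
\title[Embedded CMC tori: a short proof]{A short classification of embedded
constant mean curvature tori in the three-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Brendle and
Andrews--Li that embedded tori of constant mean curvature in $S^3$ are
rotational, and of the resulting classification. One argument covers all
values of the mean curvature, zero included.
\end{abstract}
\maketitle

\section{Introduction}

Two classical theorems constrain closed surfaces of constant mean curvature
(CMC) in the three-dimensional space forms. By Hopf \cite{Ho} and Chern
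\cite{Ch}, such a surface is a round sphere if it has genus zero. By
Alexandrov \cite{Al}, the same is true if it is embedded in $\RR^3$, in $H^3$
or in a hemisphere. Immersed CMC tori, on the other hand, are plentiful
\cite{We,PS,Bo}. In the full sphere $S^3\subset\RR^4=\CC^2$ there are even
embedded ones, beginning with the Clifford tori
$$
T_r=\{(\zeta,z)\in S^3:\ |\zeta|=r\},\qquad 0<r<1.
$$
The torus $T_{\sin\delta}$ has mean curvature $H=\pm\cot 2\delta$, where $H$
denotes the average of the principal curvatures. Up to congruence there is
thus one Clifford torus for each value of $|H|$.

Lawson conjectured that an embedded minimal torus in $S^3$ is a Clifford
torus, and Pinkall and Sterling \cite{PS} that an embedded CMC torus is
rotational. Brendle \cite{Br1} proved the first conjecture. Andrews and Li
\cite{AL} proved the second and, building on work of Perdomo \cite{Pe},
obtained the following classification, which we reprove here.

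\begin{theorem}\label{main}
Fix $H\in\RR$.
\begin{enumerate}[label={(\roman*)}]
\item Each embedded torus $\Sigma\subset S^3$ of constant mean curvature $H$
is preserved by the group $S^1$ of rotations fixing some two-dimensional
subspace $\Pi\subset\RR^4$.
\item Unless $\Sigma$ is congruent to a Clifford torus, the rotations that
fix $\Pi^\perp$ and preserve $\Sigma$ form a finite group $\ZZ_m$ with
$m\geq2$.
\item In that case $H$ and $m$ determine $\Sigma$ up to congruence.
\item For $m\geq 2$, such a torus with maximal symmetry $S^1\times\ZZ_m$, in
the sense of \textup{(ii)}, exists if and only if
$$
\cot\frac{\pi}{m}<|H|<\frac{m^2-2}{2\sqrt{m^2-1}}.
$$
\item If $H=0$ or $H=\pm1/\sqrt3$, then $\Sigma$ is congruent to the Clifford
torus of that mean curvature.
\end{enumerate}
\end{theorem}

The proof in \cite{AL} is the closest to ours, and we keep its plan: the
maximum principle is applied to a function of two points, to show that the
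balls whose curvature is the larger principal curvature lie on one side of
$\Sigma$. This function comes from Andrews \cite{An}. Its use on tori, with
frames at the two points related by a reflection, is due to Brendle
\cite{Br1}, and the right scale for $H\neq0$ to Andrews and Li. There is also
a much longer approach through integrable systems, by Hauswirth, Kilian and
Schmidt \cite{HKS}. For $H=0$ alone, Zhao \cite{Zh} has recently given a
spinorial proof, which uses a first eigenvalue estimate and a theorem of
Montiel and Ros.

Our contribution consists of three simplifications. First, we show in Section
\ref{sec:balls} that the reflection makes every term in the second variation
of the two-point function vanish except one, the Laplacian of a map defined
on $\Sigma$ itself. The key inequality of \cite[Section 3]{AL} then follows
in a few lines.

Second, the minimal case needs no separate treatment. When $H=0$ the key
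inequality is not strict, and \cite{AL} quotes \cite{Br1}, where a degenerate
elliptic inequality is derived at all pairs of distinct points and combined
with Bony's maximum principle and unique continuation. (One could also work
with viscosity subsolutions, in the manner of \cite{ALM}.) In Section
\ref{sec:MP} we instead perturb the scale by the solution of a Poisson
equation. This is a global form of E.~Hopf's barrier argument, and it leaves
only the second derivative test to be applied. Rotational symmetry follows in
Section \ref{sec:symmetry} from the idea behind the Tait--Kneser theorem on
nested osculating circles, together with a Killing field argument of Brendle
\cite{Br2}.

Third, in Section \ref{sec:period} we describe the profile curve by its
support function, as Otsuki \cite{Ot} did for minimal hypersurfaces. The
inscribed balls then give the closing condition at once, and the period
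becomes an integral whose \emph{integrand} is monotone in the parameter. This
replaces both the contour integration in \cite{AL} and the results quoted
there from \cite{Pe}. For other treatments of the period by elliptic
integrals, see \cite{KSS} and, when $H=0$, \cite{ACH}.

Only textbook results are used below, and none is taken from \cite{AL},
\cite{Br1} or \cite{Pe}.

\section{Balls that touch twice}\label{sec:balls}

Let $\Sigma\subset S^3$ be an embedded CMC torus with position vector $F$,
unit normal $\nu$ and second fundamental form $A=\langle d\nu,dF\rangle$. We
choose $\nu$ so that $H\geq0$, and let $\Omega$ be the component of
$S^3\setminus\Sigma$ out of which $\nu$ points. Since $H$ is constant, we
have the standard identities
\begin{equation}\label{eq:laplace}
\Delta F=-2F-2H\nu,\qquad \Delta\nu=-2HF-|A|^2\nu .
\end{equation}

Given a smooth function $\Phi$ on $\Sigma$, put $P=\Phi F-\nu$ and, for
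$x,y\in\Sigma$,
\begin{equation}\label{eq:Z}
Z_\Phi(x,y)=\langle P(x),x-y\rangle
=\tfrac12\Phi(x)|x-y|^2-\langle\nu(x),x-y\rangle .
\end{equation}
The set $B_x=\{y\in S^3:\langle P(x),y\rangle>\Phi(x)\}$ is an open geodesic
ball. Its boundary has curvature $\Phi(x)$ and passes through $x$ with
outward normal $\nu(x)$. The inequality $Z_\Phi\geq0$ says that none of these
balls meets $\Sigma$, or equivalently that they all lie in $\Omega$.

\begin{proposition}\label{prop:reflect}
Suppose that $Z_\Phi\geq0$ on $\Sigma\times\Sigma$ and that $Z_\Phi(x,y)=0$
for some $x\neq y$. Then $w=x-y$ satisfies, at the point $x$,
$$
\langle P,w\rangle=0,\qquad \langle dP,w\rangle=0,\qquad
\langle\Delta P,w\rangle\geq0 .
$$
\end{proposition}

\begin{proof}
The first relation is the hypothesis. Let $R$ be the reflection of $\RR^4$ in
$w^\perp$. It exchanges $x$ and $y$, and it fixes $P(x)$, so it preserves
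$B_x$. This ball lies in $\Omega$ and touches $\Sigma$ at $x$ and $y$, so its
outward normals there are $\nu(x)$ and $\nu(y)$. Hence $R\nu(x)=\nu(y)$. It
follows that $R$ maps $T_x\Sigma$ to $T_y\Sigma$ and, by \eqref{eq:laplace},
$\Delta F(x)$ to $\Delta F(y)$.

Take an orthonormal basis $e_1,e_2$ of $T_x\Sigma$. Let $x_j(\tau)$ and
$y_j(\tau)$ be the geodesics of $\Sigma$ leaving $x$ and $y$ with velocities
$e_j$ and $Re_j$, and put $w_j=x_j-y_j$. At $\tau=0$ the vectors
$$
w_j'=(I-R)e_j,\qquad w_1''+w_2''=(I-R)\Delta F(x)
$$
lie in the image of $I-R$, so they are \emph{multiples of $w$}. Each function
$\langle P(x_j),w_j\rangle=Z_\Phi(x_j,y_j)$ has a minimum at $\tau=0$. The
first derivative gives
$$
0=\langle dP(e_j),w\rangle+\langle P,w_j'\rangle=\langle dP(e_j),w\rangle ,
$$
and the sum of the second derivatives then gives
\[
0\leq\langle\Delta P,w\rangle+2\sum_j\langle dP(e_j),w_j'\rangle
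+\langle P,w_1''+w_2''\rangle=\langle\Delta P,w\rangle .\qedhere
\]
\end{proof}

\section{The curvature balls are inscribed}\label{sec:MP}

The torus $\Sigma$ is conformally a quotient of $\CC$ by a lattice, and the
trace-free part of $A$ is the real part of a holomorphic quadratic
differential \cite{Ho,Ch}. The coefficient of this differential is constant
by Liouville's theorem, and non-zero because a torus is not totally umbilic.
After a complex linear change of the coordinate $s+it$, the trace-free part
of $A$ is therefore $ds^2-dt^2$. Write the metric as $\mu^{-1}(ds^2+dt^2)$,
where $\mu$ is a smooth positive function on $\Sigma$. Then
\begin{equation}\label{eq:structure}
\nu_s=(H+\mu)F_s,\quad \nu_t=(H-\mu)F_t,\quad
\Delta\log\mu=2(1+H^2-\mu^2).
\end{equation}
The last identity is the Gauss equation, since this metric has curvature
$\frac12\Delta\log\mu$. We write $\lambda=H+\mu$ for the larger principal
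curvature.

\begin{proposition}\label{prop:key}
In the situation of Proposition \ref{prop:reflect}, suppose that
$\Phi=H+\phi$ with $\phi>\mu$. Then at $x$
$$
\Delta\log\frac{\phi}{\mu}\geq\frac{\phi-\mu}{\phi+\mu}\,|\nabla\log\phi|^2 .
$$
\end{proposition}

\begin{proof}
Let $e_1,e_2$ be the unit vectors along $F_s,F_t$, and let $\phi_j=e_j\phi$.
From \eqref{eq:laplace}, \eqref{eq:structure} and $|A|^2=2H^2+2\mu^2$ we get
\begin{gather*}
dP(e_1)=\phi_1F+(\phi-\mu)e_1,\qquad dP(e_2)=\phi_2F+(\phi+\mu)e_2,\\
\Delta P=(\Delta\phi-2\phi)F+2(\mu^2-H\phi)\nu+2\nabla\phi .
\end{gather*}
The vector $w$ is orthogonal to $P$ and $dP$, and
$\langle F,w\rangle=\frac12|w|^2>0$. It is thus a positive multiple of
$$
F+(H+\phi)\nu-\frac{\phi_1}{\phi-\mu}e_1-\frac{\phi_2}{\phi+\mu}e_2 .
$$
Pairing this with $\Delta P$, and using $H\geq0$ and \eqref{eq:structure}, we
find
\begin{align*}
0&\leq\Delta\phi-2(1+H^2-\mu^2)\phi-2H(\phi^2-\mu^2)
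-\frac{2\phi_1^2}{\phi-\mu}-\frac{2\phi_2^2}{\phi+\mu}\\
&\leq\Delta\phi-\phi\,\Delta\log\mu-\frac{2|\nabla\phi|^2}{\phi+\mu}.
\end{align*}
Now divide by $\phi$ and use
$\Delta\phi/\phi=\Delta\log\phi+|\nabla\log\phi|^2$.
\end{proof}

\begin{theorem}\label{thm:inscribed}
If $\mu$ is not constant, then $Z_\lambda\geq0$ on $\Sigma\times\Sigma$.
\end{theorem}

\begin{proof}
Since $\Sigma$ is embedded, the function
$$
q(x,y)=\frac1{\mu(x)}\left(\frac{2\langle\nu(x),x-y\rangle}{|x-y|^2}-H\right)
$$
is continuous off the diagonal. By \eqref{eq:Z}, $Z_{H+\phi}(x,y)$ has the
sign of $\phi(x)/\mu(x)-q(x,y)$, so we must show that $q\leq1$. Suppose not,
and fix $\kappa_0$ with $1<\kappa_0<\sup q$. If $y=\exp_x(\tau e)$ with
$|e|=1$, then Taylor's formula gives
$2\langle\nu(x),x-y\rangle/|x-y|^2=A(e,e)+O(\tau)$, uniformly in $x$ and $e$.
Hence $q\leq\kappa_0$ near the diagonal.

The function $f=|\nabla\log\mu|^2$ has positive average $\bar f$. As
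$f-\bar f$ has integral zero, there is a smooth $v$ on $\Sigma$ with
$$
\Delta v=f-\bar f ,
$$
and we add a constant to make $v\geq0$. For small $\varepsilon>0$ the
function $e^{-\varepsilon v(x)}q(x,y)$ exceeds $\kappa_0$ somewhere, but not
near the diagonal. It therefore attains a maximum $\kappa>\kappa_0$ at a pair
$x_\varepsilon\neq y_\varepsilon$. Proposition \ref{prop:key} applies to
$\phi=\kappa e^{\varepsilon v}\mu>\kappa_0\mu$ and yields
$$
\varepsilon(f-\bar f)\geq c\,|\nabla\log\mu+\varepsilon\nabla v|^2
\quad\text{at }x_\varepsilon,\qquad c=\frac{\kappa_0-1}{\kappa_0+1}>0 .
$$
In particular $f(x_\varepsilon)\geq\bar f$, so the right side is at least
$c\bar f-O(\varepsilon)$. The left side is $O(\varepsilon)$, and letting
$\varepsilon\to0$ gives a contradiction.
\end{proof}

\section{Invariance under rotations}\label{sec:symmetry}

From now on $P=\lambda F-\nu$. By \eqref{eq:structure},
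\begin{equation}\label{eq:dP}
P_s=\mu_sF,\qquad P_t=\mu_tF+2\mu F_t .
\end{equation}

\begin{theorem}\label{thm:symmetry}
The map $P$ takes values in a two-dimensional subspace $\Pi$, and the
translations in $s$ act on $\Sigma$ as the group of rotations fixing $\Pi$.
If $r$ denotes the Euclidean distance to $\Pi$, then on $\Sigma$
\begin{equation}\label{eq:integral}
(\lambda-H)r^2=a
\end{equation}
for a constant $a>0$. If $\mu$ is constant, then $\Sigma$ is congruent to a
Clifford torus.
\end{theorem}

\begin{proof}
Suppose that $\mu_s\neq0$ at $(s_0,t_0)$, and let $y=F(s_0,t_0)$. Since $P$
is orthogonal to $F_s$,
$$
\partial_s\langle P,F-y\rangle=\mu_s\langle F,F-y\rangle
=\tfrac12\mu_s|F-y|^2 .
$$
Thus $Z_\lambda(F(s,t_0),y)$ is strictly monotone near $s_0$, where it
vanishes. It takes negative values, contrary to Theorem \ref{thm:inscribed}.
Hence $\mu_s\equiv0$.

Both fundamental forms are now independent of $s$. By the uniqueness part of
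the fundamental theorem of surfaces, for each $\sigma$ there is a unique
orthogonal map of $\RR^4$ carrying $F(s,t)$ and $\nu(s,t)$ to $F(s+\sigma,t)$
and $\nu(s+\sigma,t)$ for all $(s,t)$. These maps form a one-parameter group
$e^{\sigma J}$, with $J$ skew-symmetric. We have $JF=F_s\neq0$ and
$JP=\lambda F_s-\nu_s=0$. As $P\neq0$ and the rank of $J$ is even,
$\Pi=\ker J$ is two-dimensional, and $e^{\sigma J}$ rotates $\Pi^\perp$ with
some speed $\omega>0$. Then $\mu^{-1}=|F_s|^2=\omega^2r^2$, which is
\eqref{eq:integral}. If $\mu$ is constant then so is $r$, and the closed
surface $\Sigma$ lies in, and hence equals, a copy of $T_r$.
\end{proof}

\section{The profile curve and its period}\label{sec:period}

Assume that $\mu$ is not constant, and identify $\RR^4=\Pi^\perp\oplus\Pi$
with $\CC^2$. The second component $z$ of $F$ depends only on $t$. It traces
a curve $\Gamma$, and
\begin{equation}\label{eq:sigma}
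\Sigma=\{(\zeta,z)\in S^3:\ z\in\Gamma\}.
\end{equation}
Write
$$
H=\cot2\delta,\qquad \lambda=\cot\beta,\qquad 0<\beta<2\delta\leq\pi/2 ,
$$
so that $\beta$ is the radius of the inscribed ball. Since $P\in\Pi$ and
$|P|=1/\sin\beta$, the centre of this ball is
\begin{equation}\label{eq:centre}
P\sin\beta=(0,e^{i\alpha})
\end{equation}
for a smooth function $\alpha(t)$. Differentiating \eqref{eq:centre} and
taking the component along $F_t$, we see from \eqref{eq:dP} that
$|\alpha_t|\geq2\sqrt\mu\sin\beta$, which is bounded away from zero. We may
therefore use $\alpha\in\RR$ as the parameter, and primes will denote
$d/d\alpha$.

Put $h=\cos\beta$. The relations $\langle P,F\rangle=\lambda$ and
$\langle P,F_t\rangle=0$ become $\langle z,e^{i\alpha}\rangle=h$ and
$\langle z',e^{i\alpha}\rangle=0$. Hence
\begin{equation}\label{eq:profile}
z=(h+ih')e^{i\alpha},\qquad r^2=1-h^2-h'^2=(1-\beta'^2)\sin^2\beta .
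\end{equation}
Theorem \ref{thm:inscribed} now says that $h$ is the support function of
$\Gamma$:
\begin{equation}\label{eq:support}
h(\alpha)=\max_{p\in\Gamma}\,\langle p,e^{i\alpha}\rangle .
\end{equation}
In particular, \emph{$\beta$ is $2\pi$-periodic}.

Finally, set $\xi=\beta-\delta\in(-\delta,\delta)$ and $b=\sin\delta$. Then
$$
(\lambda-H)\sin^2\beta\,\sin2\delta=\sin(\delta+\xi)\sin(\delta-\xi)
=b^2-\sin^2\xi ,
$$
so \eqref{eq:integral} reads $(b^2-\sin^2\xi)(1-\xi'^2)=a\sin2\delta$. As
$\xi$ is not constant, $a\sin2\delta=b^2-k^2$ for some $0<k<b$. Thus
\eqref{eq:integral} is equivalent to
\begin{equation}\label{eq:ode}
\xi'^2=\frac{k^2-\sin^2\xi}{b^2-\sin^2\xi}.
\end{equation}

\begin{proposition}\label{prop:period}
For $0<k<b$, equation \eqref{eq:ode} has a non-constant smooth solution
$\xi:\RR\to(-\delta,\delta)$, unique up to translation. It has isolated
critical points and is periodic. Its least period $L(k)$ is a strictly
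decreasing function of $k$, with range $(4\delta,\,2\pi\sin\delta)$.
\end{proposition}

\begin{proof}
The right side $G(\xi)$ of \eqref{eq:ode} is positive exactly between its two
simple zeros $\pm\arcsin k$. On a maximal interval where $\xi'\neq0$ we have
$\xi''=\frac12G'(\xi)$, so $\xi''\neq0$ at the endpoints. A non-constant
solution therefore runs back and forth between the two zeros without pausing.
Up to translation it is the solution of $\xi''=\frac12G'(\xi)$ with
$\xi(0)=\arcsin k$ and $\xi'(0)=0$, and this function does satisfy
\eqref{eq:ode}. The substitution $\sin\xi=k\sin\theta$ gives
$$
L(k)=4\int_0^{\arcsin k}\frac{d\xi}{\sqrt{G(\xi)}}
=4\int_0^{\pi/2}\sqrt{\frac{b^2-k^2\sin^2\theta}{1-k^2\sin^2\theta}}\;d\theta .
$$
Because $b<1$, the last integrand is strictly decreasing in $k$ for
$\theta>0$. The integral is continuous for $0\leq k\leq b$, with
$L(0)=2\pi b$ and
\[
L(b)=4\int_0^{\pi/2}\frac{b\cos\theta\,d\theta}{\sqrt{1-b^2\sin^2\theta}}
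=4\arcsin b=4\delta .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:exist}
Every non-constant $2\pi$-periodic solution of \eqref{eq:ode} defines,
through \eqref{eq:profile} and \eqref{eq:sigma}, an embedded torus of
constant mean curvature $H$. It satisfies \eqref{eq:support} and is not
congruent to a Clifford torus.
\end{proposition}

\begin{proof}
Define $\beta,\lambda,h,z,r^2$ and $a$ from $\xi$ and $k$ by the formulas
above. Then \eqref{eq:integral} holds. Since $\lambda=h/\sqrt{1-h^2}$, it has
the form $1-h^2-h'^2=\rho(h)$, where $\rho>0$ and $d\rho/dh<0$. We
differentiate and cancel $h'$, whose zeros are isolated, to obtain
$h+h''=-\frac12\,d\rho/dh>0$. Now $z'=i(h+h'')e^{i\alpha}$, so $\Gamma$ is a
regular closed curve whose tangent turns monotonically through $2\pi$. It is
therefore a simple convex curve, with support function $h$. It lies in the
open unit disc because $r^2>0$, so $F(s,\alpha)=(re^{is},z)$ parametrizes an
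embedded torus.

The vector $P$ given by \eqref{eq:centre} is orthogonal to $F_s$ and
$F_\alpha$, with $\langle P,F\rangle=\lambda$ and $|P|^2=1+\lambda^2$. Hence
$\nu=\lambda F-P$ is a unit normal, and $\nu_s=\lambda F_s$. As
$F_\alpha\perp F_s$, the other principal curvature $\lambda_2$ satisfies
$\nu_\alpha=\lambda_2F_\alpha$. The first component of this equation is
$$
\lambda_2r'=(\lambda r)'=(Hr+a/r)'=(H-a/r^2)r'=(2H-\lambda)r' .
$$
The zeros of $r'$ are isolated, so $\lambda+\lambda_2=2H$ everywhere. Since
$\lambda$ is not constant, the torus is not a Clifford torus.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Reversing the normal if necessary, we take $H=\cot2\delta\geq0$. Part (i) is
contained in Theorem \ref{thm:symmetry}.

If $\Sigma$ is not a Clifford torus, then $\mu$ is not constant, and we have
seen that $\Sigma$ comes from a non-constant $2\pi$-periodic solution of
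\eqref{eq:ode}. Thus $L(k)=2\pi/m$ for a positive integer $m$. Conversely,
each such $k$ gives a torus by Proposition \ref{prop:exist}. The plane $\Pi$
is determined by $\Sigma$, because the components of the level sets of
$\lambda$ are circles parallel to $\Pi^\perp$. By \eqref{eq:profile} and
\eqref{eq:support}, a rotation of $\Pi$ preserves $\Gamma$ exactly when its
angle is a period of $h$. The group in (ii) is therefore $\ZZ_m$.

By Proposition \ref{prop:period}, the equation $L(k)=2\pi/m$ has at most one
solution $k$, and $k$ determines $\Gamma$ up to rotation. This proves (iii).
A solution exists precisely when
\begin{equation}\label{eq:range}
\frac1{\sin\delta}<m<\frac{\pi}{2\delta}.
\end{equation}
This forces $m\geq2$, which completes (ii). For $m\geq2$, condition
\eqref{eq:range} says that $2\arcsin(1/m)<2\delta<\pi/m$, and taking
cotangents gives (iv).

For $H=0$ we have $\delta=\pi/4$, and \eqref{eq:range} reads $\sqrt2<m<2$.
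For $H=1/\sqrt3$ we have $\delta=\pi/6$, and it reads $2<m<3$. Neither
interval contains an integer, which proves (v).
\end{proof}

\end{document}
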